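\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tev}{\widetilde{\operatorname{ev}}}
\newcommand{\tcoev}{\widetilde{\operatorname{coev}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\btimes}{\mathbin{\square}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Pivotality of truncated affine Rozansky--Witten models from unitors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brunner, Carqueville, Fragkos and Roggenkamp that the 2-category of truncated affine Rozansky--Witten models is pivotal and that all its objects are fully dualisable. Moving a surface defect from the source of a 2-morphism to its target does not change the underlying matrix factorisation. Unitors can therefore be read as adjunction maps, and the Zorro moves and pivotality conditions follow from the unit axioms of a 2-category.
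\end{abstract}

\tableofcontents

\section{Introduction and summary}

The defects of Rozansky--Witten theory \cite{RW} are expected to form a 3-category \cite{KRS,KaR}. For the targets $T^*\C^n$, its truncation to a symmetric monoidal 2-category~$\Cc$ was constructed in \cite{BCR}. An object of~$\Cc$ is a list of bulk variables, a 1-morphism $D=(\alpha;W)$ consists of defect variables and a potential, and a 2-morphism is an isomorphism class of matrix factorisations of a difference of potentials. The construction of extended defect TQFTs in \cite{BCFR} rests on the following result, which is Theorem~1.1 there. Its part on objects goes back to \cite{BCR}.

\begin{theorem}
\label{thm:main}
The symmetric monoidal 2-category~$\Cc$ carries a natural pivotal structure, in which $D^\dagger=(\alpha;-W)$ is the left and right adjoint of $D=(\alpha;W)$. All objects of~$\Cc$ are fully dualisable.
\end{theorem}

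The proof in \cite[Sect.\,4.2]{BCFR} writes down the adjunction maps as Koszul factorisations and evaluates the relevant string diagrams. One Zorro move gives a tensor product of ten such factorisations, and one side of the second pivotality condition gives twelve. These are then reduced by eliminating variables and tracking degree shifts.

The proof in this paper evaluates no such diagram. It starts from the fact that
\begin{equation}
\label{eq:intro}
\Hom(D\circ E,\,F) \qquad\text{and}\qquad \Hom(E,\,D^\dagger\circ F)
\end{equation}
are the same set: both consist of the factorisations of $W_F-W_D-W_E$ in all the variables present. One application of variable elimination shows that this identification respects composition (Sections~\ref{subsec:target} and~\ref{subsec:bending}). We then take the adjunction maps to be the unitors, read through~\eqref{eq:intro}. The Zorro moves become the triangle axiom (Section~\ref{subsec:adjoints}), and the two pivotality conditions become the naturality of the right unitor and its compatibility with composition (Section~\ref{subsec:pivotality}). Objects are dualisable because their zigzags are composites of unit 1-morphisms (Section~\ref{subsec:objects}). No formula for the unitors and no degree shift enters the argument.

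As the statement of the theorem presupposes, we take as given that~$\Cc$ is a symmetric monoidal 2-category \cite[Sect.\,2.1--2.3\,\&\,2.5]{BCR}. We use none of the results on duals or adjoints in \cite{BCR,BCFR}. Section~\ref{sec:explicit}, which is not needed for the proof, recovers the precise adjunction data of \cite{BCFR} and shows compatibility with the monoidal product.

\medskip

The closest earlier argument is due to Riva \cite[Sect.\,2.2]{Riva}, and the idea of obtaining adjoints from an identification like~\eqref{eq:intro} should be credited to that work. It concerns a different 2-category, of Lagrangian spans and quasi-coherent sheaves, where both Hom spaces consist of sheaves on the same fibre product. That argument does not address the pivotality conditions. Nor does it imply Theorem~\ref{thm:main}, since the functor constructed in \cite{Riva} goes out of~$\Cc$ and is not shown there to be faithful on 2-morphisms. What we add is that the identification can be made directly for matrix factorisations, and that it yields the whole pivotal structure. The general principle that rotating inputs into outputs produces adjoints and mates is familiar from defect TQFT \cite{DKR} and from cyclic multicategories \cite{CGR}. Variable elimination is a standard tool, see \cite{KhR} and \cite[App.\,A]{BCR}; we include a proof.

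\section{Pivotal 2-categories and the target 2-category}

\subsection{Adjoints and pivotality}
\label{subsec:review}

We write $\cdot$ for vertical and $\circ$ for horizontal composition, and we omit associators. For $D\colon x\lra y$, the unitors are $\lambda_D\colon 1_y\circ D\lra D$ and $\rho_D\colon D\circ 1_x\lra D$. For $E\colon y\lra z$ and $\chi\colon D'\lra D$, in any 2-category we have
\begin{align}
\rho_E\circ 1_D &= 1_E\circ\lambda_D\,, \tag{U1}\label{U1}\\
\rho_D\cdot(\chi\circ 1_{1_x}) &= \chi\cdot\rho_{D'}\,, \tag{U2}\label{U2}\\
\rho_{E\circ D} &= 1_E\circ\rho_D\,. \tag{U3}\label{U3}
\end{align}
These are the triangle axiom, the naturality of~$\rho$, and a standard consequence of the axioms \cite[Sect.\,2.2]{JY}.

Two 2-morphisms $\tev_D\colon D\circ D^\dagger\lra 1_y$ and $\tcoev_D\colon 1_x\lra D^\dagger\circ D$ exhibit~$D^\dagger$ as a \textsl{right adjoint} of~$D$ if they satisfy the \textsl{Zorro moves}
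\begin{align}
\lambda_D\cdot(\tev_D\circ 1_D)\cdot(1_D\circ\tcoev_D)&=\rho_D\,, \label{Z1}\\
(1_{D^\dagger}\circ\tev_D)\cdot(\tcoev_D\circ 1_{D^\dagger})\cdot\lambda_{D^\dagger}^{-1}&=\rho_{D^\dagger}^{-1}\,. \label{Z2}
\end{align}
Likewise, $\ev_D\colon D^\dagger\circ D\lra 1_x$ and $\coev_D\colon 1_y\lra D\circ D^\dagger$ exhibit~$D^\dagger$ as a \textsl{left adjoint} of~$D$ if they exhibit~$D$ as a right adjoint of~$D^\dagger$.

Suppose that every~$D$ comes with a 1-morphism~$D^\dagger$ and both kinds of adjunction data. These form a \textsl{pivotal structure} if the following two conditions hold. They are the string diagram identities of \cite[Sect.\,2.1]{BCFR}, expressed through coevaluations.

\begin{itemize}
\item[(P1)]
For every $\chi\colon D'\lra D$, the right and left mates $\chi^{\mathrm r},\chi^{\mathrm l}\colon D^\dagger\lra D'^\dagger$ agree. The mates are the unique solutions of
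\begin{align}
(\chi^{\mathrm r}\circ 1_D)\cdot\tcoev_D&=(1_{D'^\dagger}\circ\chi)\cdot\tcoev_{D'}\,, \label{eq:rmate}\\
(1_D\circ\chi^{\mathrm l})\cdot\coev_D&=(\chi\circ 1_{D'^\dagger})\cdot\coev_{D'}\,. \label{eq:lmate}
\end{align}
\item[(P2)]
For $D\colon x\lra y$ and $E\colon y\lra z$, the composite $D^\dagger\circ E^\dagger$ is a right and a left adjoint of $E\circ D$, with the respective coevaluations
\begin{align}
&\Big(1_{D^\dagger}\circ\big[(\tcoev_E\circ 1_D)\cdot\lambda_D^{-1}\big]\Big)\cdot\tcoev_D\,, \label{eq:rnested}\\
&\Big(1_{E}\circ\big[(\coev_D\circ 1_{E^\dagger})\cdot\lambda_{E^\dagger}^{-1}\big]\Big)\cdot\coev_E\,. \label{eq:lnested}
\end{align}
By uniqueness of adjoints, each of these determines an isomorphism $D^\dagger\circ E^\dagger\lra(E\circ D)^\dagger$. The two isomorphisms agree.
\end{itemize}

An object~$x$ of a symmetric monoidal 2-category with unit~$\varnothing$ is \textsl{dualisable} if there are 1-morphisms $\tev_x\colon x\btimes x^\#\lra\varnothing$ and $\tcoev_x\colon\varnothing\lra x^\#\btimes x$ whose two zigzag composites are isomorphic to~$1_x$ and~$1_{x^\#}$. It is \textsl{fully dualisable} if in addition $\tev_x$ and $\tcoev_x$ have left and right adjoints.

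\subsection{Matrix factorisations}

All polynomial rings are over~$\C$ and graded by $\Q\times\Q$. A single letter such as $x$, $\alpha$ or~$t$ denotes a finite list of variables. A \textsl{matrix factorisation} of a polynomial $f\in R$ of bidegree $(2,0)$ is a free $(\Z_2\times\Q\times\Q)$-graded $R$-module, of any rank, with an odd $R$-linear operator~$d$ of bidegree $(1,0)$ such that $d^2=f$. We call~$f$ its \textsl{curvature}. Isomorphisms are degree-preserving homotopy equivalences.

By $X\otimes Y$ we mean the tensor product over the ring of those variables which~$X$ and~$Y$ share. It adds curvatures, and it is associative and commutative up to isomorphism.

For lists $p,q$ of~$k$ homogeneous polynomials, with each $p_iq_i$ of bidegree $(2,0)$, the \textsl{Koszul factorisation} $[p,q]$ of $p\cdot q=\sum_i p_iq_i$ is the exterior algebra on odd generators $\theta_1,\dots,\theta_k$ with $d=\sum_i(p_i\theta_i^*+q_i\theta_i)$, and with~$1$ in degree zero.\footnote{In \cite{BCFR} the roles of $\theta_i$ and $\theta_i^*$ are exchanged. Our degrees are normalised so that variable elimination holds without a shift, as it does there.} Tensor products of Koszul factorisations are obtained by concatenating lists, and $[p,q]\cong[-p,-q]$. If~$f$ depends on $t=(t_1,\dots,t_k)$, and~$t'$ is a second copy of~$t$, then $\Delta_tf$ is the list of difference quotients
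\[
\frac{f(t_1,\dots,t_{i-1},t'_i,\dots,t'_k)-f(t_1,\dots,t_i,t'_{i+1},\dots,t'_k)}{t'_i-t_i}\,,
\]
so that $(t'-t)\cdot\Delta_tf=f(t')-f(t)$.

\begin{lemma}[Variable elimination]
\label{lem:elim}
Let~$S$ be a polynomial ring, $s$ a list of its variables, and~$t$ a new copy of~$s$. Let~$P$ be a matrix factorisation over $S[t]$ such that the curvature of $M=[t-s,q]\otimes P$ lies in~$S$. Then $M\cong P|_{t=s}$ over~$S$.
\end{lemma}

\begin{proof}
Setting $\theta=0$ and $t=s$ gives a surjection $\pi\colon M\lra P|_{t=s}$ which commutes with the differentials. Let~$L$ be its kernel. Write $d=\delta+d'$, where $\delta=\sum_i(t_i-s_i)\theta_i^*$ and~$d'$ does not lower the $\theta$-degree. The Koszul complex $(M,\delta)$ is a bounded resolution of the free $S$-module $P|_{t=s}$ by free $S$-modules, so it splits over~$S$. Hence~$\pi$ has an $S$-linear section~$\sigma$, and on~$L$ there is an $S$-linear map~$h$ of $\theta$-degree~$1$ with $\delta h+h\delta=1$.

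Now $u=dh+hd=1+(d'h+hd')$ is invertible on~$L$, because the bracket raises the $\theta$-degree and is thus nilpotent. Moreover, $u$ commutes with~$d$, because $d^2\in S$ commutes with~$h$. So $H=hu^{-1}$ contracts $(L,d)$. Finally, $\sigma-H(d\sigma-\sigma d)$ is a section of~$\pi$ which commutes with the differentials. Thus~$M$ is the direct sum of $P|_{t=s}$ and the contractible factorisation~$L$.
\end{proof}

\subsection{The target 2-category}
\label{subsec:target}

We now recall~$\Cc$ from \cite{BCR} and \cite[Sect.\,4.1]{BCFR}. Its objects are lists~$x$ of variables of bidegree $(1,-1)$. A 1-morphism $D=(\alpha;W_D)\colon x\lra y$ is a list~$\alpha$ of bigraded defect variables together with a polynomial~$W_D$ of bidegree $(2,0)$ in
\[
R_D:=\C[x,y,\alpha]\,.
\]
Different occurrences of an object or 1-morphism always carry different copies of its variables. For $E=(\beta;W_E)\colon y\lra z$ one sets
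\[
E\circ D=(\alpha,\beta,y;\,W_E+W_D)\,,\qquad
1_x=\big(\gamma;\,\gamma\cdot(x'-x)\big)\colon x\lra x'\,.
\]

For $D'=(\alpha';W_{D'})\colon x\lra y$, the set $\Hom(D,D')$ of 2-morphisms consists of the isomorphism classes of factorisations of $W_{D'}-W_D$ over $\C[x,y,\alpha,\alpha']$. The vertical composite of $\xi\colon D\lra D'$ and $\varphi\colon D'\lra D''$, and the unit, are
\[
\varphi\cdot\xi=\varphi\otimes_{R_{D'}}\xi\,,\qquad 1_D=[\alpha'-\alpha,\,\Delta_\alpha W_D]\,.
\]
The horizontal composite of~$\xi$ with $\eta\colon E\lra E'$ is the tensor product $\eta\otimes_{\C[y]}\xi$. Here~$y$ is a defect variable of both $E\circ D$ and $E'\circ D'$, so it occurs in a source copy~$y$ and a target copy~$y'$. In \cite{BCFR} these copies are simply identified. As a free module over both, the composite is represented by
\begin{equation}
\label{eq:horizontal}
\eta\circ\xi=\big[y'-y,\,\Delta_y(W_{E'}+W_{D'})\big]\otimes\big(\eta\otimes_{\C[y]}\xi\big)\,.
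\end{equation}
By Lemma~\ref{lem:elim}, the only effect of the Koszul factor in a vertical composition is to set $y'=y$. The arguments below hold just as well if one omits this factor and identifies~$y'$ with~$y$.

A graded $\C[x,y]$-algebra isomorphism $R_D\lra R_{D'}$ which sends~$W_D$ to~$W_{D'}$ induces bijections $\Hom(F,D)\lra\Hom(F,D')$ that are natural in~$F$. By the Yoneda lemma, they are given by composition with a 2-isomorphism $D\lra D'$. We call it a \textsl{change of variables}. Associators are the changes of variables which reorder defect variables. We suppress such reorderings and renamings throughout; by naturality, the unitors are compatible with them.

The monoidal product~$\btimes$ concatenates lists, adds potentials, and tensors factorisations over~$\C$. Its unit is the empty list~$\varnothing$. On objects it is strictly associative and unital, and the corresponding structure 1-morphisms are unit 1-morphisms.

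\medskip

The next lemma says that gluing two 2-morphisms along a common 1-morphism is the tensor product over the variables of that 1-morphism, whatever stands next to it.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $\xi\colon D\lra D'$, and let~$\widehat\xi$ be $1_E\circ\xi$ or $\xi\circ 1_E$. Whenever the left-hand sides are defined,
\[
\varphi\cdot\widehat\xi=\varphi\otimes_{R_{D'}}\xi\,,\qquad
\widehat\xi\cdot\psi=\xi\otimes_{R_D}\psi\,.
\]
\end{lemma}

\begin{proof}
Let~$t$ consist of the defect variables of~$E$ and the bulk variables between~$E$ and~$D$, in the source of~$\widehat\xi$. Let~$t'$ be their copies in the target. By~\eqref{eq:horizontal} and the formula for~$1_E$, we have $\widehat\xi=[t'-t,q]\otimes\xi$ for some list~$q$.

The curvature of $\varphi\cdot\widehat\xi=[t'-t,q]\otimes\varphi\otimes\xi$ does not involve~$t'$. By Lemma~\ref{lem:elim} we may drop the Koszul factor and set $t'=t$. The variables then shared by~$\varphi$ and~$\xi$ are exactly those of~$R_{D'}$. For $\widehat\xi\cdot\psi$, eliminate~$t$ instead of~$t'$; the shared variables are then those of~$R_D$.
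\end{proof}

\section{Dualisability}

\subsection{Bending}
\label{subsec:bending}

For $D=(\alpha;W_D)\colon x\lra y$ we set $D^\dagger:=(\alpha;-W_D)\colon y\lra x$. Then
\[
R_{D^\dagger}=R_D\,,\qquad D^{\dagger\dagger}=D\,,\qquad (E\circ D)^\dagger=D^\dagger\circ E^\dagger\,.
\]
A 2-morphism $\chi\colon D'\lra D$ has curvature $W_D-W_{D'}=W_{D'^\dagger}-W_{D^\dagger}$. The same factorisation therefore defines a 2-morphism $\chi^\dagger\colon D^\dagger\lra D'^\dagger$, and $\chi^{\dagger\dagger}=\chi$.

Now let $E=(\beta;W_E)\colon w\lra x$ and $F=(\gamma;W_F)\colon w\lra y$. By definition, $\Hom(D\circ E,F)$ and $\Hom(E,D^\dagger\circ F)$ are both the set of isomorphism classes of factorisations of
\[
W_F-W_D-W_E\in\C[w,x,y,\alpha,\beta,\gamma]\,.
\]
In the first set, $x$ counts as a defect variable and~$y$ as a bulk variable, and in the second it is the other way round. We call the identity map of this set \textsl{bending} and denote it by
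\[
B_D\colon\Hom(D\circ E,F)\lra\Hom(E,D^\dagger\circ F)\,.
\]

\begin{lemma}
\label{lem:bend}
Let $\varphi\colon D\circ E\lra F$. For all 2-morphisms $\xi\colon E'\lra E$, $\zeta\colon F\lra F'$, $\chi\colon D'\lra D$, and all 1-morphisms $G\colon v\lra w$, we have
\begin{align}
B_D\big(\zeta\cdot\varphi\cdot(1_D\circ\xi)\big)&=(1_{D^\dagger}\circ\zeta)\cdot B_D(\varphi)\cdot\xi\,, \tag{B1}\label{B1}\\
B_{D'}\big(\varphi\cdot(\chi\circ 1_E)\big)&=(\chi^\dagger\circ 1_F)\cdot B_D(\varphi)\,, \tag{B2}\label{B2}\\
B_D(\varphi\circ 1_G)&=B_D(\varphi)\circ 1_G\,. \tag{B3}\label{B3}
\end{align}
For composable 1-morphisms $D_1,D_2$ we have
\begin{equation}
B_{D_2\circ D_1}=B_{D_1}B_{D_2}\,. \tag{B4}\label{B4}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, both sides of~\eqref{B1} are $\zeta\otimes_{R_F}\varphi\otimes_{R_E}\xi$, and both sides of~\eqref{B2} are $\varphi\otimes_{R_D}\chi$. By~\eqref{eq:horizontal}, both sides of~\eqref{B3} are
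\[
\big[w'-w,\,\Delta_w(W_F+W_G)\big]\otimes\big(\varphi\otimes_{\C[w]}1_G\big)\,,
\]
since the additional term $-W_D$ on the right does not depend on~$w$. Both sides of~\eqref{B4} are the identity map on factorisations.
\end{proof}

From here on, adjoints and pivotality follow from \eqref{B1}--\eqref{B4} and \eqref{U1}--\eqref{U3} alone.

\subsection{Dualisability of 1-morphisms}
\label{subsec:adjoints}

For $D\colon x\lra y$ we bend the unitors $\rho_D\colon D\circ 1_x\lra D$ and $\rho_{D^\dagger}^{-1}\colon D^\dagger\lra D^\dagger\circ 1_y$, and define
\begin{equation}
\label{eq:data}
\tcoev_D:=B_D(\rho_D)\colon 1_x\lra D^\dagger\circ D\,,\qquad
\tev_D:=B_D^{-1}\big(\rho_{D^\dagger}^{-1}\big)\colon D\circ D^\dagger\lra 1_y\,.
\end{equation}
Apply~$B_D$ to the left-hand side of the Zorro move~\eqref{Z1}. Using \eqref{B1} and~\eqref{B3}, and then~\eqref{U1}, we get
\[
(1_{D^\dagger}\circ\lambda_D)\cdot\big(\rho_{D^\dagger}^{-1}\circ 1_D\big)\cdot\tcoev_D=\tcoev_D=B_D(\rho_D)\,.
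\]
Since~$B_D$ is injective, \eqref{Z1} holds. By the same three identities, the left-hand side of~\eqref{Z2} equals
\[
B_D\Big(\tev_D\cdot(\rho_D\circ 1_{D^\dagger})\cdot\big(1_D\circ\lambda_{D^\dagger}^{-1}\big)\Big)=B_D(\tev_D)=\rho_{D^\dagger}^{-1}\,.
\]
Thus~$D^\dagger$ is a right adjoint of~$D$. Applied to~$D^\dagger$, this shows that
\begin{equation}
\label{eq:leftdata}
\ev_D:=\tev_{D^\dagger}\,,\qquad \coev_D:=\tcoev_{D^\dagger}
\end{equation}
exhibit~$D^\dagger$ as a left adjoint of~$D$.

\subsection{Pivotality}
\label{subsec:pivotality}

To check (P1), let $\chi\colon D'\lra D$. Using \eqref{B2}, \eqref{U2} and~\eqref{B1} in this order, we find
\[
(\chi^\dagger\circ 1_D)\cdot\tcoev_D
=B_{D'}\big(\rho_D\cdot(\chi\circ 1_{1_x})\big)
=B_{D'}(\chi\cdot\rho_{D'})
=(1_{D'^\dagger}\circ\chi)\cdot\tcoev_{D'}\,.
\]
So~$\chi^\dagger$ solves~\eqref{eq:rmate}. The same identity for $\chi^\dagger\colon D^\dagger\lra D'^\dagger$ in place of~$\chi$ reads
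\[
(\chi\circ 1_{D'^\dagger})\cdot\coev_{D'}=(1_D\circ\chi^\dagger)\cdot\coev_D\,.
\]
So~$\chi^\dagger$ also solves~\eqref{eq:lmate}, and $\chi^{\mathrm r}=\chi^\dagger=\chi^{\mathrm l}$.

\medskip

To check (P2), let $D\colon x\lra y$ and $E\colon y\lra z$. By \eqref{U3} and~\eqref{U1},
\[
\rho_{E\circ D}=(\rho_E\circ 1_D)\cdot\Big(1_E\circ\big[\lambda_D^{-1}\cdot\rho_D\big]\Big)\,.
\]
Hence \eqref{B1} and~\eqref{B3} give $B_E(\rho_{E\circ D})=(\tcoev_E\circ 1_D)\cdot\lambda_D^{-1}\cdot\rho_D$. Bending once more, \eqref{B4} and~\eqref{B1} give
\begin{equation}
\label{eq:composite}
\tcoev_{E\circ D}=B_DB_E(\rho_{E\circ D})
=\Big(1_{D^\dagger}\circ\big[(\tcoev_E\circ 1_D)\cdot\lambda_D^{-1}\big]\Big)\cdot\tcoev_D\,,
\end{equation}
which is~\eqref{eq:rnested}. Applied to the composite $D^\dagger\circ E^\dagger$, equation~\eqref{eq:composite} says that $\coev_{E\circ D}=\tcoev_{D^\dagger\circ E^\dagger}$ is~\eqref{eq:lnested}. Both isomorphisms in (P2) are therefore the identity of $D^\dagger\circ E^\dagger=(E\circ D)^\dagger$. This proves that~$\Cc$ is pivotal.

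\subsection{Full dualisability of objects}
\label{subsec:objects}

Set $x^\#:=x$. The potential of~$1_x$ also defines 1-morphisms
\[
\tev_x:=\big(a;\,a\cdot(x'-x)\big)\colon x\btimes x'\lra\varnothing\,,\qquad
\tcoev_x:=\big(b;\,b\cdot(x'-x)\big)\colon\varnothing\lra x\btimes x'\,.
\]
Both zigzag composites have the form $x_0\lra x_1\btimes x_2\btimes x_3\lra x_4$, where the~$x_j$ are copies of the list~$x$. Let $c,e$ be the defect variables of the two unit 1-morphisms involved. The potentials are
\begin{align*}
(\tev_x\btimes 1_x)\circ(1_x\btimes\tcoev_x)&\colon\;\;
c\cdot(x_1-x_0)+a\cdot(x_2-x_1)+b\cdot(x_3-x_2)+e\cdot(x_4-x_3)\,,\\
(1_x\btimes\tev_x)\circ(\tcoev_x\btimes 1_x)&\colon\;\;
c\cdot(x_3-x_0)+a\cdot(x_3-x_2)+b\cdot(x_2-x_1)+e\cdot(x_4-x_1)\,.
\end{align*}
The first is the potential of $1_x\circ 1_x\circ 1_x\circ 1_x$. So is the second, after the change of variables $x_1\leftrightarrow x_3$, $a\mapsto-a$, $b\mapsto-b$. Both zigzags are thus isomorphic to~$1_x$, and~$x$ is dualisable. By Section~\ref{subsec:adjoints}, $\tev_x$ and $\tcoev_x$ have left and right adjoints, so~$x$ is fully dualisable. This completes the proof of Theorem~\ref{thm:main}. \qed

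\section{Explicit adjunction data}
\label{sec:explicit}

By \eqref{eq:data} and~\eqref{eq:leftdata}, the evaluation of $D=(\alpha;W)\colon x\lra y$ is represented by the same factorisation as~$\rho_D^{-1}$. With the unitors of \cite[Sect.\,4.1]{BCFR}, this gives
\begin{equation}
\label{eq:evexplicit}
\ev_D=\big[x'-x,\;\gamma+\Delta_xW(\alpha,x,y)\big]\otimes\big[\alpha'-\alpha,\;\Delta_\alpha W(\alpha,x',y)\big]\,,
\end{equation}
where~$\gamma$ is the defect variable of~$1_x$.

\subsubsection*{Monoidal products}

For a sum of potentials in disjoint variables, \eqref{eq:evexplicit} splits as a tensor product over~$\C$. So~$\rho^{-1}$, and with it~$\rho$, is multiplicative under~$\btimes$. Each of the four adjunction maps is represented by a right unitor or its inverse. Hence, up to reordering variables, $(D\btimes D')^\dagger=D^\dagger\btimes D'^\dagger$ and $\ev_{D\btimes D'}=\ev_D\btimes\ev_{D'}$, and likewise for $\coev$, $\tev$ and~$\tcoev$.

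\subsubsection*{Degree shifts}

Choose a degree $\Phi_x\in\Z_2\times\Q\times\Q$ for every object~$x$, and write $\{\Phi\}$ for the shift of a factorisation by~$\Phi$. For $D\colon x\lra y$, consider the data
\begin{equation}
\label{eq:shifted}
\ev_D\{-\Phi_y\}\,,\qquad\coev_D\{\Phi_y\}\,,\qquad\tev_D\{-\Phi_x\}\,,\qquad\tcoev_D\{\Phi_x\}\,.
\end{equation}
Shifts add under all compositions. They cancel in the Zorro moves, and they are the same on the two sides of \eqref{eq:rmate} and of~\eqref{eq:lmate}. The expressions \eqref{eq:rnested} and~\eqref{eq:lnested} each acquire an extra shift by~$\Phi_y$ compared with the corresponding coevaluation of $E\circ D$. Both isomorphisms in (P2) therefore become $1_{(E\circ D)^\dagger}\{-\Phi_y\}$, and \eqref{eq:shifted} is again a pivotal structure.

For $\Phi_{(x_1,\dots,x_n)}=(n,0,-n)$ it is the pivotal structure of \cite[Sect.\,4.2]{BCFR}. Indeed, the evaluation given there is \eqref{eq:evexplicit} shifted by $-\Phi_y$, except that the difference quotients in~$x$ and~$\alpha$ are taken in the opposite order. This order does not affect the isomorphism class. If~$p$ is a regular sequence and $p\cdot q=p\cdot q'$, then $(q-q')\cdot\theta$ is a Koszul cycle, hence equal to $\sum_i p_i\theta_i^*(\omega)$ for some~$\omega$ quadratic in the~$\theta_i$. Multiplication by $\exp(\omega)$ is then an isomorphism $[p,q]\lra[p,q']$. Finally, an evaluation determines its coevaluation, and the left and right adjunctions of \cite{BCFR} are also related by~\eqref{eq:leftdata}.

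\end{document}
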